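\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newtheorem{lem}{Lemma}
\newtheorem{T}[lem]{Theorem}
\newtheorem{defi}{Definition}

\begin{document}

\title[Surface Braid Group Representations]{Low-Dimensional Representations of the Braid Group of a Surface of Genus $g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge1$, with or without boundary, and let $B_n(\Sigma)$, $n\ge2$, be its braid group. A disc containing the $n$ base points gives a copy in $B_n(\Sigma)$ of Artin's group $B_n$, with generators $\sig_1,\dots,\sig_{n-1}$, and of its pure subgroup $P_n$. The quotient of $B_n(\Sigma)$ by the relation $\sig_1^2=1$ is the wreath product $\pi_1(\Sigma)\wr S_n$ (\cite{Gold}). Its irreducible representations are built from those of $\pi_1(\Sigma)$ and of symmetric groups, and they do not see any braiding. We call a representation $\rho$ {\it anyonic} if $\rho(\sig_1)^2\ne I$. How small can an anyonic representation be, and what are the smallest ones?

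For the disc this was answered by Formanek \cite{Form} in dimensions below $n$ and by Sysoeva \cite{Sys} in dimension $n$. In positive genus the question arose, for unitary representations, in the study of particle statistics. Einarsson \cite{Ein} (for the torus) and Imbo and March-Russell \cite{IMR} treated the case where the $\rho(\sig_i)$ are scalars. Obstacles to extending the Burau and Lawrence--Krammer representations to $B_n(\Sigma)$ were found in \cite{AnKo} and \cite{BGG}, and Tan \cite{Tan} studied the smallest finite quotients. We know of no earlier bound on the dimension that is exponential in $g$ and does not assume that the $\rho(\sig_i)$ are scalars.

We answer the question for unitary representations with no such assumption, and we obtain exponential bounds for arbitrary complex representations. First we recall the basic example. By the presentation in \cite{Bel}, making $\sig_1$ central turns $B_n(\Sigma)$ into the following group. Its generators are $\sig$ (the image of every $\sig_i$), elements $a_1,b_1,\dots,a_g,b_g$, and one element for each boundary component except the first. The relations are $[a_i,b_i]=\sig^2$, the commutation of all other pairs of generators, and, if $\Sigma$ is closed, $\sig^{2(n+g-1)}=1$.

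\begin{defi}\label{defi:heis}
Let $y^2$ be a root of unity of order $q\ge2$, where $q$ divides $n+g-1$ if $\Sigma$ is closed. {\bf The Heisenberg representation} $\eta_y$ of $B_n(\Sigma)$ acts on $(\C^q)^{\otimes g}$. Each $\sig_i$ acts as $y$, the boundary generators act trivially, and $a_i,b_i$ act on the $i$-th factor by
$$a_ie_m=y^{2m}e_m,\qquad b_ie_m=e_{m+1},\qquad m\in\Z/q.$$
\end{defi}

\begin{T}\label{T:unitary}
Let $\rho$ be an irreducible anyonic unitary representation of $B_n(\Sigma)$ of dimension $r$. Then $r\ge2^g$. If $r<(n-4)2^g$, then $\rho$ is a Heisenberg representation tensored with a one-dimensional representation.
\end{T}

Suppose that $\Sigma$ has boundary or that $n+g$ is odd. Then $\eta_{\sqrt{-1}}$ exists and has dimension $2^g$, so the first bound is attained. The tensor product of $\eta_{\sqrt{-1}}$ with the reflection representation of $S_n$ is irreducible of dimension $(n-1)2^g$. So $n-4$ cannot be replaced by a number larger than $n-1$.

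\begin{T}\label{T:general}
Let $\rho:B_n(\Sigma)\to GL_r(\C)$ be any representation.

(a) If $\Sigma$ is closed and $r<2^g$, then $\rho(\sig_1)^2$ is unipotent.

(b) If $r\le2^{g/42-3}$, then $\rho(P_n)$ is unipotent and $\rho$ is not faithful.
\end{T}

Thus, in the range of (b), all composition factors of $\rho|B_n$ are representations of $S_n$. We do not decide whether an irreducible non-unitary representation in this range can have $\rho(\sig_1)^2$ unipotent and different from $I$, nor whether $B_n(\Sigma)$ is linear.

The proofs use the following substitute for the corank of \cite{Sys}.

\begin{defi}\label{defi:corank}
For $T\subset GL_r(\C)$ let $Z(T)$ be the centralizer of $T$ in $M_r(\C)$. {\bf The relative corank} $e(T;x)$ of $x\in GL_r(\C)$ is the rank of the bilinear form
$$\langle A,B\rangle_x=\tr(AxBx^{-1})-\tr(AB),\qquad A,B\in Z(T).$$
\end{defi}

The argument of Formanek and Sysoeva has two steps. A canonical subspace attached to $\sig_{n-1}$ is invariant under the commuting subgroup $B_{n-2}$, and when it is small it contains a common eigenvector. This vector is then rotated by $\sig_1\cdots\sig_{n-1}$, and its images determine the representation. Lemmas \ref{lem:size} and \ref{lem:rotate} below are these two steps. What is new is that on a surface the centralizer of $B_{n-2}$ contains a two-string braid group of genus $g$, and that this group forces multiplicities of at least $2^g$. The reason is that the relative corank of a loop doubles with each unused homology class.

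The proof of Theorem \ref{T:general} borrows some further ideas. The determinant argument in (a) is the usual one for Dehn twists (see \cite{AS}). In (b) we use the midpoint inequality of Bruhat and Tits \cite{BT}, repeated averaging in the spirit of \cite{Sturm}, and the random subproducts of \cite{BCFLS}. Finding an invariant subspace between an intersection and a sum of translates goes back to \cite{BL}.

\section{Proof of Theorem \ref{T:unitary}}

Throughout, $S$ is a surface of genus $g$ with one boundary component, and we often write $\beta$ for $\rho(\beta)$. Let $P_2(S)$ be the pure braid group of $S$ with base points $p,p'$, and let $\tau$ be the full twist of the two strings. Everything rests on the next result, in which $\rho$ need not be unitary.

\begin{T}\label{T:key}
Let $\rho:P_2(S)\to GL_r(\C)$ be a representation with $\tr\rho(\tau)\ne r$. Then $r\ge2^g$.
\end{T}

\begin{proof}
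We begin with an inequality, related to Scott's lemma \cite{Scott}, which holds for all invertible matrices:
\begin{equation}\label{eq:split}
e(T;x_1x_2)\ \ge\ e(T\cup\{x_2\};x_1)+e(T\cup\{x_1\};x_2).
\end{equation}
Put $Z_i=Z(T\cup\{x_i\})$. The form $\langle\ ,\ \rangle_{x_1x_2}$ equals $\langle\ ,\ \rangle_{x_2}$ on $Z_1\times Z(T)$, equals $\langle\ ,\ \rangle_{x_1}$ on $Z(T)\times Z_2$, and vanishes on $Z_1\times Z_2$. Its matrix is therefore block triangular, and its rank is at least the sum of its ranks on $Z_1\times Z(T)$ and $Z(T)\times Z_2$. Restricting further to $Z_1\times Z_1$ and $Z_2\times Z_2$ gives (\ref{eq:split}).

Call a set of oriented simple loops at $p$ a {\it system} if the loops avoid $p'$, meet only at $p$, and have connected complement. The last condition means that they are independent in $H_1(S;\Z/2)$. A loop at $p$ is regarded as the braid in which $p'$ stays fixed, and similarly for loops at $p'$. We claim that if $T\sqcup\{\gam\}$ is a system of $k$ loops, then
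\begin{equation}\label{eq:double}
e(T;\gam)\ge2^{2g-k}.
\end{equation}
We use descending induction on $k$.

Let $k=2g$. As the complement is connected, there is a loop $\delta$ at $p'$ which misses $T$ and crosses $\gam$ once, transversally. Then $\delta^{\pm1}\in Z(T)$. The square $(s,t)\mapsto(\gam(s),\delta(t))$ meets the diagonal of $S\times S$ transversally in one point. So $\delta^{-1}\gam\delta\gam^{-1}$ is conjugate to $\tau^{\pm1}$, and after reversing $\delta$ if necessary it is conjugate to $\tau$. Hence
$$\langle\delta^{-1},\delta\rangle_\gam=\tr\tau-r\ne0,$$
and $e(T;\gam)\ge1$.

Let $k<2g$. Cap off the boundary of $S$ and cut along the system. The result is connected and has Euler characteristic $1-2g+k\le0$. So each of its corners is joined to some corner by a nonseparating arc, which may be chosen to avoid $p'$ and the cap. This gives a loop $\gam_1$ which enlarges the system and leaves $p$ next to the initial segment of $\gam$. Push $\gam_1^{-1}\gam$ slightly off $\gam_1\cup\gam$, through the corner between the two initial segments. We get a simple loop $\gam_2$ with $\gam=\gam_1\gam_2$, and homology shows that $T\cup\{\gam_1,\gam_2\}$ is a system of $k+1$ loops. Now (\ref{eq:split}) and the induction hypothesis give (\ref{eq:double}).

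The form $\langle A,B\rangle_\gam$ vanishes when $B$ commutes with $\gam$, so
$$\dim Z(T)-\dim Z(T\cup\{\gam\})\ge e(T;\gam).$$
Build a system of $2g$ loops one loop at a time. The last centralizer still contains the scalars, so
$$r^2\ge1+\sum_{k=1}^{2g}2^{2g-k}=4^g.\qedhere$$
\end{proof}

For example, a finite cover of $\Sigma\times\Sigma$ whose branch locus is exactly the diagonal has degree greater than $2^g$. To see this, apply the theorem to the permutation representation with one trivial summand removed.

From Formanek's classification we need only the following statement (\cite{Form}, Theorem 23; see also \cite{Sys}).

\begin{lem}\label{lem:form}
An irreducible complex representation of $B_k$ has dimension either $1$ or at least $k-2$.
\end{lem}

Put $J_k=\sig_{k-1}\cdots\sig_2\sig_1^2\sig_2\cdots\sig_{k-1}$. In this braid the $k$-th string goes once around the first $k-1$. It commutes with $B_{k-1}$, and $J_k=\sig_{k-1}J_{k-1}\sig_{k-1}$.

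\begin{lem}\label{lem:size}
Let $n\ge6$, and let $V$ be a unitary representation of $B_n(\Sigma)$ with $\dim V<(n-4)2^g$. Let $(k,t)$ be one of the pairs
$$(n-2,\sig_{n-1}^2),\qquad(n-2,J_{n-1}),\qquad(n-1,J_n).$$
Then $\sig_1,\dots,\sig_{k-1}$ coincide on $\im(t-I)$.
\end{lem}

\begin{proof}
There is a homomorphism $P_2(S)\to B_n(\Sigma)$ which sends $\tau$ to $t$ and whose image commutes with $B_k$. For the first pair, embed $S$ in $\Sigma$ so that it contains a disc around the last two points and misses a disc around the others. For $t=J_{k+1}$, embed $S$ so that it contains a disc around the first $k+1$ points and no other base point. Then use a trivialization of the tangent bundle of $S$ to replace the first string of $P_2(S)$ by a thin cable of $k$ strings.

Write $V=\bigoplus_\mu\mu\otimes M_\mu$, where $\mu$ runs over the irreducible constituents of $V|B_k$. Each multiplicity space $M_\mu$ is a unitary representation of $P_2(S)$. If $\dim\mu>1$, then $\dim\mu\ge n-4$ by Lemma \ref{lem:form}, so $\dim M_\mu<2^g$. By Theorem \ref{T:key} the trace of $\tau$ on $M_\mu$ is $\dim M_\mu$. Being unitary, $\tau$ acts trivially on $M_\mu$. So $\im(t-I)$ lies in the sum of the one-dimensional $B_k$-submodules, on which the conjugate elements $\sig_1,\dots,\sig_{k-1}$ agree.
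\end{proof}

\begin{lem}\label{lem:rotate}
Let $k\ge5$, and let $U$ be an irreducible representation of $B_k$ with $\dim U>1$. Assume that $\sig_1,\dots,\sig_{k-2}$ coincide on $\im(J_k-I)$, and that $\sig_1,\sig_2$ coincide on $\im(\sig_{k-1}^2-I)$. Then $J_k=I$.
\end{lem}

\begin{proof}
Suppose that $W=\im(J_k-I)\ne0$. The operators $\sig_1$ and $(J_k-I)\sig_{k-1}^{-1}$ commute and preserve $W$. Let $w\in W$ be a common eigenvector, with eigenvalues $y$ and $c$. Then $\sig_jw=yw$ for $j\le k-2$.

Put $w_k=w$ and $w_i=\sig_i^{-1}w_{i+1}$ for $i<k$. For $j<i-1$ the generator $\sig_j$ commutes with $\sig_i^{-1}\cdots\sig_{k-1}^{-1}$. For $j>i$ we have
$\sig_j\sig_i^{-1}\cdots\sig_{k-1}^{-1}=\sig_i^{-1}\cdots\sig_{k-1}^{-1}\sig_{j-1}$. Therefore
\begin{equation}\label{eq:far}
\sig_iw_i=w_{i+1},\qquad\sig_jw_i=yw_i\quad(j\ne i-1,i).
\end{equation}
It follows that $\theta=\sig_1\cdots\sig_{k-1}$ satisfies $\theta w_i=y^{k-2}w_{i+1}$ for $i<k$.

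Next, $w_{k-1}+cw_k=J_kw_{k-1}=\sig_{k-1}J_{k-1}w=y^{2k-4}\sig_{k-1}w_k$. Since $\theta\sig_j\theta^{-1}=\sig_{j+1}$ for $j\le k-2$, applying powers of $\theta^{-1}$ gives
\begin{equation}\label{eq:near}
y^{2k-4}\sig_jw_{j+1}=w_j+cw_{j+1},\qquad j=1,\dots,k-1.
\end{equation}
By (\ref{eq:far}) and (\ref{eq:near}) the span of the $w_i$ is invariant, so it is $U$.

If $y^2\ne1$, then $w_1\in\im(\sig_{k-1}^2-I)$, and so $\sig_1w_1=\sig_2w_1=yw_1$. Then $\C w_1$ is invariant, which is impossible. Thus $y^2=1$, and
\begin{align*}
\sig_1\sig_2\sig_1w_3&=yw_1+cyw_2+cw_3,\\
\sig_2\sig_1\sig_2w_3&=yw_1+cyw_2+cw_3+c^2yw_3.
\end{align*}
So $c=0$. Now every $\sig_j^2$ fixes every $w_i$, whence $J_k=I$ and $W=0$, a contradiction.
\end{proof}

\begin{T}\label{T:scalar}
Let $V$ be an irreducible anyonic unitary representation of $B_n(\Sigma)$. Then $\dim V\ge2^g$. If $\dim V<(n-4)2^g$, then $\sig_1$ acts as a scalar.
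\end{T}

\begin{proof}
The first homomorphism in the proof of Lemma \ref{lem:size} exists for all $n\ge2$. Theorem \ref{T:key} applied to it gives $\dim V\ge2^g$. So for the second statement we may assume $n\ge6$.

By Lemma \ref{lem:size}, the generators $\sig_1,\dots,\sig_{n-3}$ agree on $\im(\sig_{n-1}^2-I)$. Conjugating by $\sig_1\cdots\sig_{n-1}$ and by the half twist, we also get
\begin{equation}\label{eq:conj}
\sig_1=\sig_2\ \text{ on }\im(\sig_{n-2}^2-I),\qquad
\sig_3=\sig_{n-1}\ \text{ on }\im(\sig_1^2-I).
\end{equation}
Together with the other two cases of Lemma \ref{lem:size}, this shows that Lemma \ref{lem:rotate} applies to every irreducible $B_k$-submodule of $V$ of dimension greater than $1$, for $k=n$ and $k=n-1$.

Let $U$ be such a $B_n$-submodule, so that $J_n=I$ on $U$. Decompose $U$ under $B_{n-1}$. On the summands of dimension greater than $1$ we have $J_{n-1}=I$. Let $\C w$ be a one-dimensional summand, with $\sig_1w=yw$. If $y^2\ne1$, then (\ref{eq:conj}) gives $\sig_{n-1}w=\sig_3w=yw$, contrary to the irreducibility of $U$. So $y^2=1$ and $J_{n-1}w=w$. Hence $J_{n-1}=J_n=I$ on $U$, and therefore $\sig_{n-1}^2=I$ on $U$.

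Now let $y$ be an eigenvalue of $\sig_1$ with $y^2\ne1$. By what we have just shown, the $y$-eigenspace of any $\sig_i$ lies in the sum of the one-dimensional $B_n$-submodules. So it is the same for all $i$, and it is $B_n$-invariant. The group $B_n(\Sigma)$ is generated by $B_n$ and by the braids in which the last point moves outside a disc containing the others. The latter commute with $\sig_1$. So the eigenspace is invariant under $B_n(\Sigma)$, and it equals $V$.
\end{proof}

It remains to identify an irreducible $\rho$ with $\rho(\sig_1)=yI$ and $y^2\ne1$. It factors through the group described before Definition \ref{defi:heis}. Taking determinants in $[a_1,b_1]=\sig^2$ shows that $y^2$ has finite order $q$, and $q$ divides $n+g-1$ if $\Sigma$ is closed. The elements $a_i^q$, $b_i^q$ and the boundary generators act as scalars. After tensoring with a one-dimensional representation which is trivial on $\sig$, these scalars are $1$. The resulting relations on the $a_i,b_i$ define the algebra $M_q(\C)^{\otimes g}$, whose only simple module is $\eta_y$. Theorem \ref{T:unitary} is proved.

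\section{Proof of Theorem \ref{T:general}}

For part (a) we may assume $g\ge2$, since for $r=1$ the statement is contained in Theorem \ref{T:key}. That theorem gives $\tr\rho(\sig_{n-1}^2)=r$. A sum of $r$ roots of unity equals $r$ only if all of them are $1$, so (a) follows from the next lemma.

\begin{lem}\label{lem:roots}
If $\Sigma$ is closed and $g\ge2$, then the eigenvalues of $\sig_{n-1}^2$ in any finite-dimensional representation of $B_n(\Sigma)$ are roots of unity.
\end{lem}

\begin{proof}
Let $X\subset\Sigma^{n-1}$ be the complement of the diagonals, and let $Y\to X$ be the bundle of unit tangent vectors at the last point. Doubling that point gives a homomorphism $\pi_1(Y)\to B_n(\Sigma)$. It takes the class of the fiber, which is central, to $\sig_{n-1}^2$.

The kernel of $H^2(\Sigma^{n-1};\Q)\to H^2(X;\Q)$ is spanned by the classes of the diagonals, and their $H^1\otimes H^1$ components are linearly independent. The Euler class of $Y$ comes from a nonzero class with no such component, so it is nonzero. By the Gysin sequence the fiber has finite order in $H_1(Y;\Z)$.

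Each generalized eigenspace of $\sig_{n-1}^2$ is invariant under $\pi_1(Y)$. Hence the determinant of $\sig_{n-1}^2$ on it is a root of unity, and so is the eigenvalue.
\end{proof}

For part (b) we need the forms $\langle\ ,\ \rangle_\gam$ to vanish for all loops $\gam$ in a subsurface, and not only for the simple ones. We get this by averaging filtrations.

Let $V$ be a finite-dimensional vector space. A {\it weight} is a function $x:V\to[0,1]$ such that $V_x^\lam=\{v:x(v)\ge\lam\}$ is a subspace for all $\lam\in[0,1]$. A basis is {\it adapted} to $x$ if each $V_x^\lam$ is spanned by a part of it. Any two weights $x,y$ have a common adapted basis $(e_i)$. Put
$$(x,y)=\int_0^1\!\!\int_0^1\dim(V_x^\alpha\cap V_y^\beta)\,d\alpha\,d\beta=\sum_ix(e_i)y(e_i),$$
$$D(x,y)=(x,x)+(y,y)-2(x,y)=\sum_i(x(e_i)-y(e_i))^2.$$
Define the {\it midpoint} $x*y$ by
$$V_{x*y}^\lam=\sum_{\alpha+\beta=2\lam}V_x^\alpha\cap V_y^\beta.$$
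The basis $(e_i)$ is adapted to $x*y$, which takes the value $(x(e_i)+y(e_i))/2$ on $e_i$. The group $GL(V)$ acts on weights and respects $D$ and $*$.

\begin{lem}\label{lem:mid}
For any weights $x,y,z$,
\begin{equation}\label{eq:CN}
D(x*y,z)\le\tfrac12D(x,z)+\tfrac12D(y,z)-\tfrac14D(x,y).
\end{equation}
In particular $D(x,y)\le2D(x,z)+2D(y,z)$.
\end{lem}

\begin{proof}
For a subspace $U$ put $d_x(U)=\int_0^1\dim(U\cap V_x^\lam)\,d\lam$. Every basis $(f_i)$ of $U$ satisfies $\sum x(f_i)\le d_x(U)$, with equality if it is adapted to $x|U$. Take a basis adapted to both $x|U$ and $y|U$. Since $x*y\ge(x+y)/2$ on every vector, we get $d_{x*y}(U)\ge(d_x(U)+d_y(U))/2$. Putting $U=V_z^\beta$ and integrating gives
$$(x*y,z)\ge\tfrac12(x,z)+\tfrac12(y,z).$$
Also $(x*y,x*y)=\frac12(x,x)+\frac12(y,y)-\frac14D(x,y)$, and (\ref{eq:CN}) follows. The last statement holds because $D\ge0$.
\end{proof}

Embed $S$ in $\Sigma$ so that it contains the disc with the base points $p_1,\dots,p_n$, and restrict $\rho$ to $B_n(S)$. Put $p=p_n$ and
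$$F=\pi_1(S\setminus\{p_1,\dots,p_{n-1}\},p)\subset B_n(S).$$
The group $G$ of orientation-preserving homeomorphisms of $S$ fixing each $p_i$ acts on $B_n(S)$ and on $F$. Let $\Omega$ be the Zariski closure of the $G$-orbit of $\rho|F$ in $\mathrm{Hom}(F,GL_r(\C))$.

A constructible real function $\varphi$ on $\Omega$ has a generic value on each irreducible component. Let $\E\varphi$ be the average of these finitely many values. This mean is linear, monotone and $G$-invariant. The {\it probability} of a constructible set is the mean of its indicator function. A set of positive probability contains a nonempty open subset of $\Omega$, and so it meets the orbit. Until further notice a loop stands for its image under a variable point of $\Omega$. All functions that we average are formed from dimensions of sums and intersections of translates of centralizers, so they are constructible.

A {\it chain} is a sequence $(u_1,\dots,u_k)$ of oriented simple loops at $p$ which avoid the other $p_i$, meet only at $p$ and have connected complement. We also require their ends to occur around $p$ in the counterclockwise order: start of $u_1$, end of $u_1$, start of $u_2$, and so on. Chains of length $k$ exist for $k\le g$, and by the classification of surfaces $G$ permutes them transitively. So the mean of a function of $(u_1,\dots,u_k)$ is the same for all chains of length $k$. A chain remains a chain if we delete an entry, permute the entries cyclically, or replace consecutive entries by their product.

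Apply (\ref{eq:split}) to a chain $(\gam_1,\gam_2,t)$. Since $(\gam_1\gam_2,t)$ and $(\gam_2,t,\gam_1)$ are chains too, the mean relative corank at least halves when $t$ gains an entry. Hence, for any chain $(\gam,t)$ with $t$ of length $l$,
\begin{equation}\label{eq:half}
\E\,e(t;\gam)\le r^22^{-l}.
\end{equation}

Let $F$ act on $V=M_r(\C)\oplus M_r(\C)$ by conjugation on the first summand and trivially on the second. For a sequence $s$ of loops let $[s]$ be the product of its entries. Given a weight $x$, define weights $b_i(s;x)$, for $s$ of length $2^i-1$, by $b_0=x$ and
$$b_{i+1}(s,\gam,s';x)=b_i(s;x)*\big([s]\gam\,b_i(s';x)\big).$$
Fix $l$. For a chain $t$ of length $l$ let $x_0(t)$ be the indicator function of
$$X_0=\{(B,B):B\in Z(t)\}\subset V.$$
For a chain $(s,u)$, with $s$ of length $7$ and $u$ of length $l+7j$, put $x_{j+1}(s,u)=b_3(s;x_j(u))$.

\begin{lem}\label{lem:contract}
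Let $g\ge l+7j+9$, and let $(\gam,u)$ be a chain with $u$ of length $l+7j$. Then
$$\delta_j:=\E\,D(x_j(u),\gam x_j(u))\le2r^22^{-j}.$$
\end{lem}

\begin{proof}
Clearly $\delta_0\le\dim V=2r^2$. We show that $\delta_{m+1}\le\delta_m/2$ for $m<j$. Let $u$ now have length $l+7m$, so that there are chains with $16$ more entries. Write $b_i(s)$ for $b_i(s;x_m(u))$. For a chain $(s,\gam,s',u)$ and $i\le3$ put
$$\eps_i=\E\,D\big(b_i(s),[s]\gam\,b_i(s')\big).$$
Thus $\eps_0=\delta_m$.

For $i\le2$ take a chain $(s^1,\gam_1,s^2,\gam_2,s^3,\gam_3,s^4,u)$ with each $s^a$ of length $2^i-1$, and let
$$y_a=[s^1]\gam_1\cdots[s^{a-1}]\gam_{a-1}\,b_i(s^a).$$
If $a<b$ and $\gam'$ is the product of the entries between $s^a$ and $s^b$, then $(s^a,\gam',s^b,u)$ is a chain. So each $D_{ab}=D(y_a,y_b)$ has mean $\eps_i$. Applying (\ref{eq:CN}) in each argument gives
$$D(y_1*y_2,\,y_3*y_4)\le\tfrac14(D_{13}+D_{14}+D_{23}+D_{24}-D_{12}-D_{34}).$$
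The left side has mean $\eps_{i+1}$. So $\eps_{i+1}\le\eps_i/2$, and $\eps_3\le\delta_m/8$.

Finally take a chain $(s,\gam_0,\gam,s',u)$ with $s,s'$ of length $7$. By Lemma \ref{lem:mid},
\begin{multline*}
D\big(b_3(s'),\gam b_3(s')\big)=D\big([s]\gam_0b_3(s'),[s]\gam_0\gam b_3(s')\big)\\
\le2D\big(b_3(s),[s]\gam_0b_3(s')\big)+2D\big(b_3(s),[s]\gam_0\gam b_3(s')\big).
\end{multline*}
Both $(s,\gam_0,s',u)$ and $(s,\gam_0\gam,s',u)$ are chains. Taking means, we get $\delta_{m+1}\le4\eps_3\le\delta_m/2$.
\end{proof}

The last lemma converts a trace identity into a commutation relation.

\begin{lem}\label{lem:red}
Let $H\subset GL_r(\C)$ be a reductive group, not necessarily connected, and let $z\in GL_r(\C)$ normalize $H$. If $\tr(z^{-m}hz^mh^{-1})=r$ for all $h\in H$ and $m\in\Z$, then $z$ centralizes $H$.
\end{lem}

\begin{proof}
The hypotheses pass to all elements of the Zariski closure of $\langle z\rangle$. This closure is the product of a unipotent group and a diagonalizable group, and the torsion elements are dense in the latter. So we may assume that $z$ has finite order or is unipotent.

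In the first case choose a maximal compact subgroup $K$ of $\langle H,z\rangle$ containing $z$. For $h\in K\cap H$ the commutator $z^{-1}hzh^{-1}$ lies in $K$ and has trace $r$, so it is $I$. Since $K\cap H$ is Zariski dense in $H$, we are done.

In the second case $z=e^N$ with $N$ nilpotent, and $\tr(e^{-tN}he^{tN}h^{-1})=r$ for all $t$. The coefficient of $t^2$ gives $\tr(NhNh^{-1})=0$. The elements $hNh^{-1}-N$ are tangent to these curves of commutators, so they lie in the Lie algebra of $H$. They span an ideal, on which the trace form vanishes. By Cartan's criterion this ideal is solvable, so it lies in the Lie algebra of the central torus of $H^\circ$. The connected group $\{e^{tN}\}$ normalizes this torus and hence centralizes it. So $hNh^{-1}-N$ is semisimple and commutes with $N$. As $hNh^{-1}$ is nilpotent, it equals $N$.
\end{proof}

We can now prove a statement which contains part (b).

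\begin{T}\label{T:local}
Let $r\le2^{g/42-3}$. Then there is a subsurface $R\subset S$ of genus one with one boundary component, containing $p_1,\dots,p_n$, such that the kernel of $B_n(R)\to\pi_1(R)\wr S_n$ acts unipotently under $\rho$.
\end{T}

\begin{proof}
Put $\ell=\lceil\log_2r\rceil$, $j=4\ell+6$ and $l=3j+2\ell+3$. Then
$$l+7j+9=42\ell+72\le g.$$
Choose a subsurface $R_0$ of genus one with one boundary component, with $p$ on its boundary and the other $p_i$ inside. Choose a chain $u=(s,t)$, with $s$ of length $7j$ and $t$ of length $l$, which meets $R_0$ only at $p$. We arrange that $R_0$ lies between the end of the last loop and the start of the first. For any nonseparating simple loop $\gam$ at $p$ in $R_0\setminus\{p_1,\dots,p_{n-1}\}$, one of $(\gam^{\pm1},u)$ is then a chain. Let $F_0\subset F$ be the fundamental group of this punctured subsurface.

The weight $x=x_j(u)$ is an iterated midpoint of weights $wx_0(t)$. Here $w$ runs over a set $\mathcal W$ of at most $8^j$ products of subsequences of $s$. From the definition of the midpoint,
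\begin{equation}\label{eq:sandwich}
\bigcap_{w\in\mathcal W}wX_0\ \subset\ V_x^\lam\ \subset\ \sum_{w\in\mathcal W}wX_0\qquad(0<\lam\le1).
\end{equation}
For a nonempty product $w$ the sequence $(w,t)$ is a chain. By (\ref{eq:half}), the condition
\begin{equation}\label{eq:zero}
e(t;w)=0\quad\text{for all }w\in\mathcal W
\end{equation}
fails with probability at most $8^jr^22^{-l}\le1/8$.

Let $(\gam,u)$ be a chain. In a common adapted basis one sees that the set of $\lam$ with $\gam V_x^\lam\ne V_x^\lam$ has length at most
$$\sum_i|x(e_i)-(\gam x)(e_i)|\le\big(2r^2D(x,\gam x)\big)^{1/2}.$$
By Lemma \ref{lem:contract} the mean of the right side is at most $2r^22^{-j/2}\le1/4$. So we can fix $\lam\in(0,1]$ such that $X=V_x^\lam$ is moved by $\gam$ with probability at most $1/4$. This bound then holds for every nonseparating simple loop in $F_0$.

The group $F_0$ has generators $a,b,c_1,\dots,c_{n-1}$, with $c_i$ surrounding $p_i$, such that $b$ and all products $ac_1^{m_1}\cdots c_{n-1}^{m_{n-1}}$ with $m_i\in\{0,1\}$ are simple and nonseparating. If one of $a,c_1,\dots,c_{n-1}$ moves $X$, then at least half of these products do. Indeed, if $c_i$ is the last generator in the list that moves $X$, then two products differing only in $m_i$ cannot both preserve $X$. If only $a$ moves $X$, then all the products do. Hence $X$ fails to be $F_0$-invariant with probability at most $2\cdot\frac14+\frac14=\frac34$.

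Since $\frac18+\frac34<1$, there is $f\in G$ such that for $\rho\circ f$ condition (\ref{eq:zero}) holds and $X$ is $F_0$-invariant. It is enough to prove the theorem for $\rho\circ f$, which we now call $\rho$.

Let $z$ be the braid in which $p_1$ runs along a loop in the interior of $R_0$ crossing $a$ once, and put $B=\rho(z)^m$, $m\in\Z$. The matrix $B$ commutes with all entries of $u$. So $(B,B)$ lies in every $wX_0$, and hence in $X$. The linear function
$$(B_1,B_2)\mapsto\tr(B^{-1}B_1)-\tr(B^{-1}B_2)$$
vanishes on every $wX_0$ by (\ref{eq:zero}), and hence on $X$ by (\ref{eq:sandwich}). Evaluating it on $\gam(B,B)\in X$, we obtain
\begin{equation}\label{eq:trace}
\tr\rho(z^{-m}\gam z^m\gam^{-1})=r\qquad\text{for all }\gam\in F_0,\ m\in\Z.
\end{equation}

Let $R$ be a small regular neighborhood of $R_0$, and let $\bar\rho$ be the direct sum of the composition factors of $\rho|B_n(R)$. It satisfies (\ref{eq:trace}) as well. The group $F_0$ is normal in the pure braid group of $R$, which is normal in $B_n(R)$. By Clifford's theorem $\bar\rho|F_0$ is completely reducible, so its image has reductive Zariski closure. By Lemma \ref{lem:red}, $\bar\rho(z)$ commutes with $\bar\rho(a)$.

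As in the proof of Theorem \ref{T:key}, the commutator of $z$ and $a$ is conjugate to a full twist of two strings, or to its inverse. So it normally generates the kernel of $B_n(R)\to\pi_1(R)\wr S_n$. This kernel therefore acts trivially under $\bar\rho$, and unipotently under $\rho$.
\end{proof}

Any two discs containing the base points are isotopic, so their braid groups are conjugate in $B_n(\Sigma)$. Hence the kernel in Theorem \ref{T:local} contains a conjugate of $P_n$, and $\rho(P_n)$ is unipotent. For generators $a,c_1$ chosen in $R$ as above, the kernel also contains $c_1$ and $ac_1a^{-1}$. These generate a free subgroup of rank two in $B_n(\Sigma)$. Its image is nilpotent, so $\rho$ is not faithful. Theorem \ref{T:general} is proved.

\end{document}
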